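\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}

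\title[The Eilenberg-Moore spectral sequence over an $H$-space]{Convergence of the Morava $K$-theory Eilenberg-Moore spectral sequence over an $H$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At an odd prime, the Eilenberg-Moore spectral sequence for the Morava $K$-theory of the loop space of a connected $H$-space $B$ converges if and only if the powers of the augmentation ideal of $K(n)_*(\Omega B)$ have zero intersection. We prove this without finiteness assumptions by determining all differentials. When $K(n)_*(\Omega B)$ is a finitely generated algebra, we deduce analogues of Dwyer's strong and exotic convergence theorems for fibrations over $B$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be the homotopy pullback of a diagram of spaces $E_1\to B\leftarrow E_2$. Every homology theory $K$ with K\"unneth isomorphisms has an Eilenberg-Moore spectral sequence (EMSS)
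\[
\EE_2=\Cotor^{K_*B}(K_*E_1,K_*E_2)\Longrightarrow K_*F .
\]
For the mod $p$ homology of a fibration, Dwyer showed that strong convergence is equivalent to nilpotence of the action of $\pi_1B$ on each homology group of the fiber \cite{Dwy74}. He also showed that for other actions the spectral sequence can compute a completion instead \cite{Dwy75}. These proofs depend on connectivity, which gives no control over the Morava $K$-theories $K(n)$. Indeed the $K(n)$-based EMSS can diverge when $B$ is a simply connected compact Lie group (Example~\ref{ex:E8}).

We show that a theory like Dwyer's exists over $H$-spaces, with the Pontryagin ring $K(n)_*(\Omega B)$ in place of the group ring of $\pi_1B$. Throughout, $p$ is an odd prime, $n\geq1$, and $I\subset K(n)_*(\Omega B)$ is the augmentation ideal.

\begin{thm}\label{main}
Let $B$ be any connected $H$-space. The filtration associated with the spectral sequence
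\[
\Cotor^{K(n)_*B}(K(n)_*,K(n)_*)\Longrightarrow K(n)_*(\Omega B)
\]
defines the $I$-adic topology. The spectral sequence converges if and only if $\bigcap_sI^s=0$.
\end{thm}

There is no assumption on the homotopy groups or the homology of $B$, and the multiplication need not be associative. In particular, the theorem applies to the passage from $\Omega^mX$ to $\Omega^{m+1}X$ for every space $X$ and every $m\geq1$.

For a general diagram over an $H$-space, $\Omega B$ acts on $F$ by pointwise multiplication of paths. Thus $K(n)_*F$ is a module over the Pontryagin ring.

\begin{thm}\label{dwyer}
Let $B$ be a connected $H$-space such that $K(n)_*(\Omega B)$ is a finitely generated algebra, and let $E_1\to B\leftarrow E_2$ be any diagram.
\begin{enumerate}
\item The EMSS converges pro-constantly if and only if some power of $I$ annihilates $K(n)_*F$.
\item Suppose that $K(n)_*F$ is a finitely generated $K(n)_*(\Omega B)$-module, as it is when $E_1$ and $E_2$ are finite complexes. Then the homology of the $\Tot$-tower is pro-isomorphic to $\{K(n)_*F/I^sK(n)_*F\}_s$.
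\end{enumerate}
\end{thm}

The hypothesis holds for all compact connected Lie groups, whose loop space homology is even and finitely generated \cite{Bot58}, and for the spaces $K(\Z/p^j,m)$ \cite{RW80}. It cannot be omitted (Example~\ref{ex:extraspecial}).

Earlier convergence theorems for $K(n)$ give sufficient conditions in special situations. Tamaki \cite{Tam94} treated the bases $\Omega^{m-1}\Sigma^mX$, and Ravenel \cite{Rav98} proposed to use his spectral sequence to compute the Morava $K$-theory of iterated loop spaces of spheres. Jeanneret and Osse \cite{JO99} treated bases such as classifying spaces of $p$-compact groups with polynomial cohomology. Carter \cite{Car08} assumed that the ordinary EMSS collapses, together with finiteness conditions. Our starting point is the theorem of Bauer \cite{Bau08} on bases whose total homotopy is a finite $p$-group with $\pi_{n+1}=0$. That result was reproved, at all primes, by Hopkins and Lurie \cite{HL13}, and extended to telescopic homology in \cite{BCSY24}. There was also evidence that $H$-spaces should behave well. Periodic homology equivalences between them control periodic homotopy groups, by work of Bousfield that is sharpened in \cite{BHS26}, whereas this is false for general spaces \cite{LS01}. We do not treat $p=2$ or general bases here.

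We use two notions of convergence. Let $F^s\subset K(n)_*F$ be the kernel of the map to the homology of $\Tot^{s-1}$. There are natural injections $F^s/F^{s+1}\to\EE_\infty^s$. As in \cite{Boa99}, the spectral sequence \emph{converges} if these are isomorphisms and $\bigcap_sF^s=0$. The inverse limit of the homology of the tower is then the completion of $K(n)_*F$. One cannot ask for the filtration to be complete, as $B=S^3$ shows. As in \cite{Bau08}, the spectral sequence converges \emph{pro-constantly} if the map from the constant tower $K(n)_*F$ to the homology of the $\Tot$-tower is a pro-isomorphism.

Bauer introduced the class of \emph{Ind-convergent} spaces. By \cite[Theorem~1.4 and \S4]{Bau08}, a connected space $B$ belongs to it exactly when $K(n)_*(\Omega B)$ is finite-dimensional and the EMSS of the path fibration converges pro-constantly. Theorem~\ref{dwyer} therefore identifies the $H$-spaces in this class.

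\begin{corollary}\label{ind}
A connected $H$-space $B$ is Ind-convergent if and only if $K(n)_*(\Omega B)$ is finite-dimensional and $I$ is nilpotent. \qed
\end{corollary}

The proofs have two steps. The main one, carried out in Section~\ref{sec:computation}, is a computation of the whole spectral sequence for the path fibration.

\begin{thm}\label{computation}
Let $B$ be a connected $H$-space, let $A=K(n)_*(\Omega B)$, and let $L\subset I$ be the kernel of the homology suspension. The EMSS of the path fibration has the following properties.
\begin{enumerate}
\item $F^{2s}=L^s$ and $F^{2s+1}=IL^s$.
\item $\EE_\infty\cong\gr A\otimes\Lambda(N^\infty)$, where $N^\infty$ consists of odd classes of filtration one.
\item If $\bigcap_sI^s=0$, then $N^\infty=0$. If $A$ is a finitely generated algebra, then $\EE_r=\gr A$ for large $r$.
\end{enumerate}
\end{thm}

The second step, in Section~\ref{sec:total}, passes to other total spaces.

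\begin{thm}\label{total}
Let $B$ be a connected $H$-space with $A=K(n)_*(\Omega B)$ finitely generated. Assume, for the path fibration, that $\EE_r=\gr A$ for some $r$ and that the filtration defines the $I$-adic topology. Consider a diagram over $B$ such that $H=K(n)_*F$ is finitely generated over $A$ or annihilated by a power of $I$. Then the natural map from $\{H/I^sH\}_s$ to the homology of the $\Tot$-tower is a pro-isomorphism.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{dwyer}]
Since $I^2\subset L\subset I$, Theorem~\ref{computation}(1) gives
\[
I^s\subset F^s\subset I^{\lceil s/2\rceil}.
\]
So convergence implies $\bigcap I^s=0$. The converse follows from parts (2) and (3).

If $A$ is finitely generated, Theorem~\ref{computation} supplies the assumptions of Theorem~\ref{total}. This gives the pro-isomorphism in Theorem~\ref{dwyer}(2) and the sufficiency in (1). For necessity, pro-constant convergence implies $F^s=0$ for some $s$, and we always have $I^sH\subset F^s$. The assertion about finite complexes is checked at the start of Section~\ref{sec:total}.
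\end{proof}

The analysis of differentials in spectral sequences of Hopf algebras is classical; see \cite{Cla65,Smi70,Kan75} for ordinary homology and \cite{RW80,HRW98} for $K(n)$. In ordinary homology one can use convergence to deduce differentials. Here the differentials have to be found first. We show that each generator whose suspension is killed in the bar spectral sequence reappears as a cotranspotence in the EMSS, and that each relation produces one differential. For $K(\Z/p,m)$ this is the pattern that Bauer obtained from the Hopf ring structure \cite[\S6]{Bau08}.

Section~\ref{sec:ss} sets up and compares the two spectral sequences. Section~\ref{sec:hopf} contains the algebra.

\section{The Eilenberg-Moore and bar spectral sequences}\label{sec:ss}

Write $K=K(n)$ and $k=\F_p$. We fix an $A_\infty$-structure refining the homotopy commutative product of $K$ \cite{Rob89}, and put $h(X)=K_*(X)/(v_n-1)$. Setting $v_n=1$ is an equivalence from graded $K_*$-modules to $\Z/(2p^n-2)$-graded vector spaces over $k$. It therefore suffices to prove the theorems for $h$. Outside Section~\ref{sec:total} we only remember parity. Commutativity is meant in the graded sense, and all constructions on spectra are derived.

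Let $B\simeq BG$ for a topological group $G$. Put
\[
R=\Sigma^\infty G_+,\qquad A=h(G),\qquad C=h(B),
\]
and let $\bar C$ be the reduced homology of $B$.

\subsection{The cobar tower}

Let $J$ be the fiber of the augmentation $R\to\Sph$. It is an $R$-bimodule with $h(J)=I$. Put $J_s=J\wedge_R\dots\wedge_RJ$, with $s$ factors, and $J_0=R$. Write $C_B(E_1,E_2)$ for the cosimplicial space $E_1\times B^\bullet\times E_2$. The next lemma is the usual comparison between an Adams tower and a $\Tot$-tower; compare \cite[\S2]{MNN17}.

\begin{lemma}\label{tower}
Let $E\to B$ have the left $G$-space $F$ as its homotopy fiber, and put $M=\Sigma^\infty F_+$. The fiber of $M\to\Tot^{s-1}\Sigma^\infty C_B(*,E)_+$ is $J_s\wedge_RM$. The maps in the tower are obtained by applying $J\to R$ to any one factor. Concatenation gives a pairing of towers $J_s\wedge J_t\to J_{s+t}$.
\end{lemma}

\begin{proof}
For an ordered set $P$ with $s$ elements, smash together over $R$ one copy of $R\to\Sph$ for each element of $P$, and then smash with $M$. The result is a cube with total fiber $J_s\wedge_RM$. Its vertex at a subset with $m+1$ elements is
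\[
\Sph\wedge_R\dots\wedge_R\Sph\wedge_RM\simeq\Sigma^\infty(B^m\times E)_+ .
\]
The punctured cube is the restriction of the cobar construction along the functor from nonempty subsets of $P$ to $\Delta_{\leq s-1}$. Restriction along this functor preserves limits \cite[Lemma~1.2.4.17]{Lur17}, which proves the first claim. The identification is natural for order-preserving injections of $P$, which proves the others.
\end{proof}

The EMSS of the path fibration is thus the spectral sequence of the exact couple
\[
h(J_{s+1})\longrightarrow h(J_s)\longrightarrow\EE_1^s=h(J_s/J_{s+1})\xrightarrow{\ \partial\ }h(J_{s+1}).
\]
Its differentials are $d_r\colon\EE_r^s\to\EE_r^{s+r}$, and $\EE_\infty^s=\bigcap_{r>s}\EE_r^s$. The pairing makes it multiplicative. As usual, $\EE_1$ is the cobar complex of $C$ with its concatenation product, which corresponds to the equivalence
\[
J_{s+t}/J_{s+t+1}\simeq J_s\wedge_R\Sph\wedge_RJ_t\simeq(J_s\wedge_R\Sph)\wedge(\Sph\wedge_RJ_t).
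\]
The map $I=h(J_1)\to\EE_1^1=\Sigma^{-1}\bar C$ is the homology suspension $\sigma$. Since $F^s$ is the image of $h(J_s)$ in $A$, we have
\begin{equation}\label{F12}
F^1=I,\qquad F^2=L,\qquad F^sF^t\subset F^{s+t}.
\end{equation}
In the same way, $I^sh(M)$ lies in the image of $h(J_s\wedge_RM)$ for every $M$.

\subsection{Comparison with the bar spectral sequence}

Let $B_m$ be the $m$th stage of the bar filtration of $BG$, so that $B_1=\Sigma G$. This filtration gives the strongly convergent spectral sequence
\[
\BB^2_m=\Tor^A_m(k,k)\Longrightarrow C,\qquad d^r\colon\BB^r_m\to\BB^r_{m-r}.
\]
The part of $\bar C$ of bar filtration one is $\sigma I$. The coproduct on $\BB^2$ is deconcatenation. If $B$ is an $H$-space, then $A$ is bicommutative, and naturality for $B\times B\to B$ makes $\BB^r$ a spectral sequence of Hopf algebras. We suppress the usual suspension signs.

For a left $R$-module $M$, the spectrum $\sk_{q+1}\Br(\Sph,R,M)$ is the homotopy pushout of
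\[
M\longleftarrow\sk_q\Br(R,R,M)\longrightarrow\sk_q\Br(\Sph,R,M).
\]
Hence $\Sigma\sk_q\Br(J,R,M)\simeq\sk_{q+1}\Br(\Sph,R,M)/M$. Using this on both sides gives
\begin{equation}\label{skeleta}
\sk_q\Br(J,R,\Sph)\simeq\Sigma^{-1}B_{q+1},\qquad
\sk_q\Br(J,R,J)\simeq\Sigma^{-2}B_{q+2}/B_1 .
\end{equation}
Under these equivalences $J_2\to J_1$ is the connecting map of the pair $(B,B_1)$, and $\partial\colon\EE_1^1\to h(J_2)$ is induced by $B\to B/B_1$.

Write $\mu$ for multiplication. A \emph{relation} is an element $c\in I\otimes I$ with $\mu(c)=0$. It is a cycle in the bar complex and has a class $[c]\in\Tor_2^A(k,k)$.

\begin{lemma}\label{relation}
For each relation $c$ there is a class $e(c)\in\EE_1^1$, unique modulo $\sigma I$, such that $\partial e(c)$ is the image of $c$ in $h(J_2)$. It has bar filtration at most two and is represented by $[c]$ in $\BB^\infty_2$. If the image of $c$ lifts to $\tilde c\in h(J_w)$, then $e(c)$ survives to $\EE_{w-1}$, and $d_{w-1}e(c)$ is the class of $\tilde c$.
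\end{lemma}

\begin{proof}
By \eqref{skeleta}, we can regard $c$ as an element of $h(B_2,B_1)$ with boundary $\mu(c)=0$. Lift it to the reduced homology of $B_2$ and let $e(c)$ be the image in $\bar C$. The kernel of $\partial$ is $\sigma I$. The last assertion is the definition of the differential in an exact couple.
\end{proof}

\begin{lemma}\label{transgression}
Suppose that $\gamma\in\Tor_m^A(k,k)$, with $m\geq3$, survives to $\BB^{m-1}$. Then there is a class $\tilde z\in h(J_2)$ with the following properties.
\begin{enumerate}
\item Its image in $I$ represents $d^{m-1}\gamma$.
\item Its image in $\EE_1^2=\Sigma^{-2}\bar C\otimes\bar C$ is a cocycle of total bar filtration at most $m$, represented in filtration $m$ by the reduced coproduct of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By assumption, a cycle representing $\gamma$ lifts to $h(B_m,B_1)$, and the boundary of this lift represents $d^{m-1}\gamma$. Let $\tilde z$ be its image in $h(J_2)$ under \eqref{skeleta}. Then (1) holds. Moreover $\tilde z$ is represented by $\gamma\in\Tor_m^A(k,k)\cong\Tor_{m-2}^A(I,I)$ in the spectral sequence of $\Br(J,R,J)$.

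The map $J_2\to J_2/J_3$ is the realization of the map of double bar constructions
\[
\Br(J,R,R,R,J)\longrightarrow\Br(J,R,\Sph,R,J)=\Br(J,R,\Sph)\wedge\Br(\Sph,R,J).
\]
Filter both by total degree. On the right we get the tensor square of the reduced bar spectral sequence, with filtration shifted by two. On the left, the collapse onto $\Br(J,R,J)$ is a quasi-isomorphism on the first page, with inverse
\[
a[a_1|\dots|a_q]b\longmapsto\sum_i a[a_1|\dots|a_i]\,1\,[a_{i+1}|\dots|a_q]b .
\]
So the induced map on the second page splits the word $[a|a_1|\dots|a_q|b]$ into two nonempty words in all possible ways. This is the reduced coproduct. Finally, every element in the image of $h(J_2)\to\EE_1^2$ is a cocycle.
\end{proof}

\section{Bicommutative Hopf algebras}\label{sec:hopf}

In this section $A$ is any bicommutative $\Z/2$-graded Hopf algebra over $k$, with augmentation ideal $I$ and indecomposables $Q=I/I^2$. We use three structure theorems. For the first see \cite[\S3]{Mas05}, and for the others \cite[III, \S3]{DG70}.

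\begin{enumerate}
\item[(H1)] $A\cong A'\otimes\Lambda(V)$, where $A'$ is a purely even Hopf algebra and $V$ is the space of odd primitives.
\item[(H2)] $A'$ is the union of its finitely generated Hopf subalgebras, and it is faithfully flat over every Hopf subalgebra.
\item[(H3)] If $A'$ is finitely generated, its completion at the augmentation ideal is
\[
k[[x_1,\dots,x_d]]\otimes k[y_1,\dots,y_m]/(y_1^{q_1},\dots,y_m^{q_m}),
\]
where the $q_i$ are powers of $p$. Moreover $A'$ has a finite-dimensional local Hopf subalgebra $A_1$ with $A'\otimes_{A_1}k$ smooth.
\end{enumerate}
The algebra $A_1$ is the ring of functions on the quotient of $\operatorname{Spec}A'$ by its reduced subgroup.

\subsection{Relations of infinite order}

There is an isomorphism of Hopf algebras
\begin{equation}\label{tor}
\Tor^A(k,k)\cong\Lambda(X)\otimes\Gamma(Y_1\oplus Y_2).
\end{equation}
Here $X=Q^{\mathrm{even}}$ and $Y_1=Q^{\mathrm{odd}}$ lie in $\Tor_1$, and $Y_2=Y_2(A)$ is the space of primitives in $\Tor_2$. In total parity, $X$ is odd while $Y_1$ and $Y_2$ are even. For finitely generated $A$, \eqref{tor} follows from (H1), (H3) and the K\"unneth formula. The general case follows from (H2), because the divided powers on $\Tor$ are natural. The class of a relation lies in $Y_2$ exactly when the relation maps to zero in $Q\otimes Q$.

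\begin{lemma}\label{infiniteorder}
Suppose that $\bigcap I^s=0$ or that $A$ is finitely generated. Let $y\in Y_2$ be represented, for arbitrarily large $m$, by a relation in $\sum_{0<i<m}I^i\otimes I^{m-i}$. Then $y=0$.
\end{lemma}

\begin{proof}
The projection $A\to A'$ is an isomorphism on $Y_2$, so we may assume that $A$ is purely even. Then $Y_2(A)$ is the Andr\'e-Quillen homology group $D_1(A/k;k)$ \cite{Qui70}. By (H2) and (H3), $D_2(-/k;k)$ vanishes on all such Hopf algebras. Flat base change and the transitivity sequence now give an exact sequence
\begin{equation}\label{leftexact}
0\to Y_2(A_1)\to Y_2(A)\to Y_2(A\otimes_{A_1}k)
\end{equation}
for every Hopf subalgebra $A_1\subset A$.

It follows from (H2), (H3) and \eqref{leftexact} that $y$ comes from a finite-dimensional local Hopf subalgebra $A_1$. We have $A_1\cap\bigcap I^s=0$. In the finitely generated case this follows from Krull's intersection theorem, since $A_1\to A_I$ is flat and local, hence injective. Thus $A_1\cap I^q=0$ for some power $q$ of $p$, and $A_1$ embeds in the Hopf algebra $\bar A=A/(x^q:x\in I)$. By \eqref{leftexact}, it suffices to show that $y$ maps to zero in $Y_2(\bar A)$.

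Choose a representative with $m>q$. Its image lies in $\sum I_0^i\otimes I_0^{m-i}$, where $I_0$ is the augmentation ideal of some finitely generated Hopf subalgebra $A_0\subset\bar A$. By (H3), $A_0\cong k[y_i]/(y_i^{q_i})$ with all $q_i\leq q$. Grade $A_0$ by polynomial degree. Then $\Tor_2^{A_0}(k,k)$ vanishes in degrees above $q$, so the representative is a boundary.
\end{proof}

\subsection{The weight filtration}

Let $L$ be any graded ideal with $I^2\subset L\subset I$, and put $U=L/I^2$. Define a multiplicative filtration by
\[
W^{2s}=L^s,\qquad W^{2s+1}=IL^s .
\]
Choose elements $x_i\in I$ which give a basis of $Q$, extending a basis of $U$. Give weight two to those in the basis of $U$ and weight one to the rest. Let $S$ be the free commutative algebra on the $x_i$, graded by weight, and let $\fm$ be its augmentation ideal. The evaluation $\ev\colon S\to A$ induces a surjection $S\to\gr_WA$. Let $\fa$ be its kernel.

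\begin{lemma}\label{ci}
The ideal $\fa$ lies in $\fm^2$. It is generated by algebraically independent even elements $f_j$, homogeneous of weight at least three, such that $S$ is free over $k[f_j]$.
\end{lemma}

\begin{proof}
For $x\in I$, the reduced coproduct $\bar\psi(x)$ lies in $I\otimes I$. So $W$ is compatible with the coproduct, and $\gr_WA$ is a bicommutative Hopf algebra. Its indecomposables are $I/L$ in weight one and $U$ in weight two. Hence $\fa\subset\fm^2$.

Elements of weight one are primitive. If $z$ has weight two, then $\bar\psi(z)$ is a symmetric tensor of elements of weight one, so $z-\frac12\mu\bar\psi(z)$ is primitive. After this change of generators, $S\to\gr_WA$ is a surjection of primitively generated Hopf algebras. Such algebras are the restricted enveloping algebras of their primitives, by (H1) and \cite[Theorem~6.11]{MM65}. Therefore $\fa$ is generated by the space $P$ of its primitives, and $S$ is free over the restricted enveloping algebra of $P$.

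Since $P\subset\fm^2$, it consists of linear combinations of $p^i$th powers of even generators, with $i\geq1$. The $p$th power map is injective on $P$ and multiplies weights by $p$. Let the $f_j$ be a homogeneous basis of $P$ modulo $p$th powers of elements of $P$. Then the $f_j^{p^i}$ form a basis of $P$, whose restricted enveloping algebra is consequently $k[f_j]$.
\end{proof}

Put $W^w(I\otimes I)=\sum_{0<s<w}W^s\otimes W^{w-s}$. For $w\geq3$, let $\cZ^w$ be the space of relations in $W^w(I\otimes I)$. For $c\in\cZ^w$ we can choose $c_0\in\fm\otimes\fm$ of weight $w$ with
\begin{equation}\label{leading}
c\equiv(\ev\otimes\ev)(c_0)\pmod{W^{w+1}(I\otimes I)} .
\end{equation}
Then $\mu(c_0)$ lies in the weight $w$ part $\fa_w$ of $\fa$. We call it a \emph{leading term} of $c$.

\begin{lemma}\label{leadingterms}
Let $w\geq3$.
\begin{enumerate}
\item Every element of $\fa_w$ is a leading term of some $c\in\cZ^w$.
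\item Suppose that $c\in\cZ^w$ has a leading term in $\fm\fa$. Modulo $\cZ^{w+1}$ and bar boundaries, $c$ is then a linear combination of the relations
\[
x_i\otimes x_j-(-1)^{|x_i||x_j|}x_j\otimes x_i
\]
of weight $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write the given element as $\mu(c_0)$ with $c_0\in\fm\otimes\fm$ of weight $w$. Its evaluation lies in $W^{w+1}=W^2W^{w-1}$, so it equals $\mu(c')$ for some $c'\in W^{w+1}(I\otimes I)$. Take $c=(\ev\otimes\ev)(c_0)-c'$.

For (2), write $\mu(c_0)=\sum a_ig_i$ with homogeneous $a_i\in\fm$ and $g_i\in\fa$. Subtracting $\sum a_i\otimes g_i$ from $c_0$ does not affect \eqref{leading}. So we may assume that $c_0$ is a bar cycle for $S$. Since $S$ is free commutative, $\Tor_2^S(k,k)$ is spanned by the displayed relations. Now apply $\ev$.
\end{proof}

\section{General total spaces}\label{sec:total}

We prove Theorem~\ref{total}, and assume its hypotheses until the proof is complete.

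First we reduce to $E_1=*$. Arrange that the unit of $B$ is strict and that the maps $E_i\to B$ are fibrations. The formula
\[
(b,c_1,\dots,c_s,c)\longmapsto(b,bc_1,\dots,bc_s,bc)
\]
defines a cosimplicial map $B\times C_B(*,B)\to C_B(B,B)$. It is a levelwise equivalence because $B$ is connected, and it covers the equivalence $(b,c)\mapsto(b,bc)$ of $B\times B$. Pull $E_1\times E_2$ back along the latter to get a space $E$, and map $E$ to $B$ by the coordinate $c$. We obtain an equivalence
\[
C_B(*,E)\simeq C_B(E_1,E_2),\qquad E\simeq E_1\times E_2,
\]
and $F$ is the fiber of $E\to B$. If the $E_i$ are finite complexes, then $M=\Sigma^\infty F_+$ is a finite cell $R$-module. Since $A$ is Noetherian, $h(M)$ is then finitely generated.

\begin{lemma}\label{proiso}
The towers $\{h(J_s)\}_s$ and $\{I^s\}_s$ of $A$-modules are pro-isomorphic.
\end{lemma}

\begin{proof}
The filtrations $F^s$ and $I^s$ are cofinal. So it suffices to show that the kernel of $h(J_s)\to A$ maps to zero in $h(J_{s-r})$. Let $x\neq0$ be in this kernel, and let $t$ be minimal such that $x$ vanishes in $h(J_{s-t})$. The image of $x$ in $h(J_{s-t+1})$ is $\partial a$ for some $a\in\EE_1^{s-t}$, and $a$ survives to $\EE_t$. Suppose $t\geq r$. Then $\EE_t=\gr A$, so $a$ lies in the image of $h(J_{s-t})$ modulo boundaries. The boundaries also lie in that image. Thus $\partial a=0$, which contradicts minimality.
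\end{proof}

We cannot simply insert this lemma into the K\"unneth spectral sequences for $J_s\wedge_RM$, because their filtrations are unbounded. We dualize and use local cohomology instead, in the spirit of \cite{DG02}.

Let $\cA=K\wedge R$. For a right $\cA$-module $Z$, write $\pi Z=\pi_*Z/(v_n-1)$. Call $Z$ \emph{torsion} if each element of $\pi Z$ is killed by a power of $I$. For an $R$-bimodule $T$, the spectrum $\map_R(T,Z)=\map_{\cA}(K\wedge T,Z)$ of right module maps is again a right $\cA$-module.

The algebra $A$ is finite over its central Noetherian subring $A^0=K_0(G)$, and $(I\cap A^0)A$ contains a power of $I$. This holds because a power of each homogeneous generator has degree zero modulo $|v_n|$. Multiplicative subsets of $A^0$ satisfy the Ore condition. They can therefore be inverted on right $\cA$-modules, with the expected effect on homotopy groups \cite[\S7.2.3]{Lur17}. These localizations preserve colimits. For $x\in A^0$, let $\Gamma_xZ$ be the fiber of $Z\to Z[x^{-1}]$.

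\begin{lemma}\label{torsion}
If $Z$ is torsion, then $\colim_s\map_R(J_s,Z)\simeq0$.
\end{lemma}

\begin{proof}
Suppose first that $\pi Z$ is also an injective $A$-module. By the universal coefficient theorem and Lemma~\ref{proiso}, the homotopy of the colimit is $\colim_s\Hom_A(I^s,\pi Z)$. This vanishes because $I^s$ is finitely generated and $\pi Z$ is torsion.

Choose a system of parameters $x_1,\dots,x_d\in I\cap A^0$ for the local ring $A_I$. Put $\Gamma Z=\Gamma_{x_d}\cdots\Gamma_{x_1}(Z_I)$, where $Z_I$ is obtained by inverting $A^0\setminus I$. The functor $\Gamma$ is exact and preserves colimits, and $\Gamma Z\simeq Z$ if $Z$ is torsion. By (H1) and (H3), $A_I$ is a Gorenstein local ring tensored with a finite exterior algebra. So the $x_i$ form a regular sequence, and up to a shift
\[
\pi\Gamma\cA=A_I/(x_1^\infty,\dots,x_d^\infty)
\]
is an injective torsion module. The lemma thus holds for $\Gamma\cA$, and hence for $\Gamma P$ whenever $P$ is a finite cell $\cA$-module.

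Now let $Z$ be any torsion module. Write it as a filtered colimit of finite cell modules $P_\alpha$. Then $Z\simeq\colim\Gamma P_\alpha$, so each element of $\pi_*Z$ comes from some $\Gamma P_\alpha$. We have shown:
\begin{equation}\label{dies}
\text{every element of $\pi_*Z$ maps to zero in $\pi_*\map_R(J_t,Z)$ for some $t$.}
\end{equation}

The layer $J_i/J_{i+1}=\Sph\wedge_RJ_i$ has trivial left action, so $I$ acts as zero on $\pi\map_R(J_i/J_{i+1},Z)$. By induction, $\map_R(J_s,Z)$ is torsion. Apply \eqref{dies} to this module. It shows that every element of $\pi_*\map_R(J_s,Z)$ dies in $\pi_*\map_R(J_t\wedge_RJ_s,Z)$ for some $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{total}]
Let $a_1,\dots,a_l$ generate $I\cap A^0$, and put $\Gamma_I=\Gamma_{a_1}\cdots\Gamma_{a_l}$. For any right $\cA$-module $Z$, the module $\Gamma_IZ$ is torsion. The cofiber of $\Gamma_IZ\to Z$ is a finite extension of modules on which some $a_i$ is invertible. So there are no nonzero maps to it from the torsion module $K\wedge R/J_s$. Together with Lemma~\ref{torsion}, this gives
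\begin{equation}\label{gamma}
\colim_s\map_R(R/J_s,Z)\simeq\colim_s\map_R(R/J_s,\Gamma_IZ)\simeq\Gamma_IZ .
\end{equation}
The cube of localizations defining $\Gamma_IZ$ gives a spectral sequence $H^j_I(\pi Z)\Rightarrow\pi\Gamma_IZ$ with $0\leq j\leq l$.

Let $D$ be any right $K$-module. Take for $Z$ the spectrum of right $K$-module maps $K\wedge M\to D$. With $H=h(M)$ we have
\[
\pi Z=\Hom_k(H,\pi D),\qquad \pi\map_R(R/J_s,Z)=\Hom_k\bigl(h(R/J_s\wedge_RM),\pi D\bigr).
\]
The local cohomology is expressed through Koszul homology by
\[
H^j_I(\pi Z)=\colim_m\Hom_k\bigl(H_j(a_1^m,\dots,a_l^m;H),\pi D\bigr).
\]
For $j>0$ this tower of Koszul homology groups is pro-zero. That is immediate if a power of $I$ kills $H$, and it is \cite[Lemma~2.5]{Har67} if $H$ is finitely generated. Hence $\pi\Gamma_IZ$ is the torsion submodule of $\pi Z$. By \eqref{gamma}, the map
\[
\colim_s\Hom_k\bigl(h(R/J_s\wedge_RM),\pi D\bigr)\longrightarrow\colim_s\Hom_k(H/I^sH,\pi D)
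\]
is an isomorphism. Since $\pi D$ is an arbitrary graded vector space, the map of towers $\{H/I^sH\}\to\{h(R/J_s\wedge_RM)\}$ is a pro-isomorphism. By Lemma~\ref{tower}, its target is the homology of the $\Tot$-tower.
\end{proof}

\begin{example}\label{ex:extraspecial}
Without finite generation, even a trivial action does not imply convergence. Let $P_1\subset P_2\subset\cdots$ be the extraspecial groups of exponent $p$ and orders $p^{2m+1}$. Let $P$ be their union, with center $\Z/p$. Consider
\[
B\Z/p\longrightarrow BP\longrightarrow B=B(P/(\Z/p)).
\]
The base is an $H$-space, and $\Omega B$ acts trivially on the homology of the fiber. By Atiyah's theorem \cite{Ati61}, the mod $p$ complex $K$-theory of $BP_m$ is its representation ring modulo $p$. Each irreducible representation either factors through the central quotient or is faithful. A faithful irreducible of $P_{m+1}$ restricts to $p$ copies of one of $P_m$. It follows that $K(1)_*BP\to K(1)_*B$ is an isomorphism. So $\EE_2=K(1)_*$, whereas $K(1)_*B\Z/p$ has dimension $p$.
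\end{example}

\section{The spectral sequence of the path fibration}\label{sec:computation}

Let $B$ be a connected $H$-space. We apply Section~\ref{sec:hopf} to $A=h(\Omega B)$ and $L=\ker\sigma$. By \eqref{F12} we have $W^s\subset F^s$.

\subsection{The bar spectral sequence}

Let $\Gamma_j(y)\subset\Gamma(y)$ be spanned by the divided powers $\gamma_i(y)$ with $i<p^j$, and put $\Gamma_\infty=\Gamma$. For $y$ in $Y_1$ or $Y_2$, let $f(y)\in\{1,2\}$ be its bar filtration. The following is the classical description of a differential Hopf algebra of this shape. We include a proof because our algebras need not be of finite type.

\begin{prop}\label{bar}
There are subspaces $0=X^2\subset X^3\subset\dots\subset X$, and for each $r$ bases of $Y_1$ and $Y_2$, such that
\[
\BB^r=\Lambda(X/X^r)\otimes\bigotimes_y\Gamma_{j(y)}(y),\qquad 1\leq j(y)\leq\infty .
\]
Here $j(y)$ is finite only if $p^{j(y)}f(y)\leq r$.

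The next page arises as follows. There is a set $T_r$ of basis elements $y$ with $j(y)=\infty$ and $r+1=p^jf(y)$ for some $j\geq1$. The classes $d^r\gamma_{p^j}(y)$ for $y\in T_r$ form a basis of $X^{r+1}/X^r$. For these $y$ the factor $\Gamma(y)$ is replaced by $\Gamma_j(y)$, and $y$ is kept in all later bases.
\end{prop}

\begin{proof}
For $r=2$ the formula is \eqref{tor}. Assume it for $r$. Let $\rho$ be the projection of $\BB^r$ onto its primitives $X/X^r\oplus Y_1\oplus Y_2$ which kills the unit, the decomposables and the higher divided powers. The coderivation $d^r$ is determined by $\rho d^r$. Indeed, in the lowest filtration where two such coderivations differ, their difference takes primitive values.

Since $d^r$ is a derivation, $\rho d^r$ factors through the indecomposables. It can be nonzero only in filtrations $r+1$ and $r+2$, where all indecomposables are even. So it takes values in the odd primitives $X/X^r$, and it is supported in filtration $r+1$.

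There are indecomposables in filtration $r+1$ only if $r+1=p^jf$ with $f\in\{1,2\}$. As $p$ is odd, this determines $j$ and $f$. The map $y\mapsto\gamma_{p^j}(y)$ identifies these indecomposables linearly with the span of the basis elements of $Y_f$ that have $j(y)=\infty$. Choose a new basis of this span, consisting of a basis of the kernel of $\rho d^r$ and a set $T_r$. For $y\in T_r$, the classes $x_y=\rho d^r\gamma_{p^j}(y)$ are linearly independent.

Set $d'\gamma_i(y)=x_y\gamma_{i-p^j}(y)$ for $y\in T_r$, and $d'=0$ on the other tensor factors. This defines a derivation and coderivation with $\rho d'=\rho d^r$. Hence $d'=d^r$. The homology of $\Lambda(x_y)\otimes\Gamma(y)$ is $\Gamma_j(y)$, and the K\"unneth formula completes the induction.
\end{proof}

Since $\BB^\infty_1=\sigma I\cong I/L$, we have $\bigcup_rX^r=U$. In particular $U$ consists of even elements of $Q$. Put $T=\bigcup_rT_r$.

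\subsection{The $\EE_2$-term}

Each generator $x_i$ of weight $s\in\{1,2\}$ lies in $F^s$ and so defines a permanent cycle in $\EE_2^s$. Put $N=\EE_2^1/\sigma I$, and choose a linear section $N\to\EE_2^1$. If $c\in\cZ^w$, then the image of $c$ in $h(J_2)$ lifts to $h(J_w)$. By Lemma~\ref{relation}, $e(c)$ is therefore a cycle for $d_1$ when $w\geq3$. Let $N^w\subset N$ be the image of $\cZ^w$ under $e$.

\begin{prop}\label{E2}
We have $\EE_2=S\otimes\Lambda(N)$. The space $N$ is odd and equals $N^3$, and $[c]\mapsto e(c)$ is an isomorphism $Y_2\to N$.
\end{prop}

\begin{proof}
The multiplication of $B$ induces a unital algebra map $\EE_2\otimes\EE_2\to\EE_2$. So $\EE_2$ is commutative, by the Eckmann-Hilton argument.

The bar filtration of $C$ is increasing, exhaustive and bounded below. It gives a convergent multiplicative spectral sequence
\begin{equation}\label{algss}
\Cotor^{\BB^\infty}(k,k)\Longrightarrow\Cotor^C(k,k)=\EE_2 .
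\end{equation}
In filtrations at most $m$, the coalgebra $\BB^\infty$ agrees with $\Lambda(X/U)\otimes\bigotimes_y\Gamma_{j(y)}(y)$, formed at any stage $r>m$ of Proposition~\ref{bar}. The cobar complex in filtrations at most $m$ depends only on this range. We can therefore use the standard computations for $\Lambda$, $\Gamma$ and $\Gamma_j$, recalled in \cite[\S6]{Bau08}. They show that the left side of \eqref{algss} is the free commutative algebra on $X/U\oplus Y_1\oplus Y_2$ in cobar degree one and on the cotranspotence classes
\[
\phi_y=\sum_{0<i<p^j}[\gamma_i(y)\mid\gamma_{p^j-i}(y)],\qquad y\in T,
\]
in cobar degree two. Here $\Gamma_j(y)$ is the truncated factor belonging to $y$.

All these generators survive in \eqref{algss}. Those in $X/U\oplus Y_1$ are represented by $\sigma I$. An element of $Y_2$ is the class of a relation $c\in I^2\otimes I+I\otimes I^2$. Such a relation lies in $\cZ^3$, so the cocycle $e(c)$ represents the generator by Lemma~\ref{relation}. Finally, for $y\in T$, apply Lemma~\ref{transgression} to $\gamma_{p^j}(y)$. It gives a class $\tilde z_y\in h(J_2)$ whose image in $\EE_1^2$ is a cocycle representing $\phi_y$.

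Thus \eqref{algss} collapses, and $\EE_2$ is free commutative on these representatives. In cobar degree one this proves the claims about $N$.

Let $z_y\in L$ be the image of $\tilde z_y$. By Lemma~\ref{transgression}(1), the $z_y$ with $y\in T_r$ give a basis of $X^{r+1}/X^r$. So the $z_y$ with $y\in T$ give a basis of $U$. The map $L=h(J_2)/\partial\EE_1^1\to\EE_2^2$ sends $I^2$ to decomposables, and therefore induces an isomorphism
\[
U\xrightarrow{\ \cong\ }\EE_2^2/(\EE_2^1)^2 .
\]
Hence we may use the $x_i$ of weight two as the polynomial generators in cobar degree two. The $x_i$ of weight one give a basis of $\sigma I$.
\end{proof}

\subsection{The differentials}

Let $S_r$ be the quotient of $S$ by those $f_j$ of Lemma~\ref{ci} that have weight at most $r$.

\begin{thm}\label{differentials}
For $r\geq2$, the subalgebra $S\otimes\Lambda(N^{r+1})$ of $\EE_2$ survives to $\EE_r$ and induces an isomorphism
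\[
\EE_r\cong S_r\otimes\Lambda(N^{r+1}).
\]
The differential $d_r$ vanishes on $S_r$. For $c\in\cZ^{r+1}$, it sends $e(c)$ to the class of any leading term of $c$.
\end{thm}

\begin{proof}
We first establish the formula for the differential. Put $w=r+1$. Lift each $x_i$ of weight $s$ to $h(J_s)$, and lift monomials by multiplying these lifts in a fixed order. For $c\in\cZ^w$ and $c_0$ as in \eqref{leading}, this lifts the image of $(\ev\otimes\ev)(c_0)$ in $h(J_2)$ to an element of $h(J_w)$ with class $\mu(c_0)$. The image of the remainder lifts to $h(J_{w+1})$. By Lemma~\ref{relation}, $e(c)$ survives to $\EE_r$ and $d_re(c)=\mu(c_0)$. The choice of section of $N$ is immaterial, since $\sigma I$ consists of permanent cycles.

Now we argue by induction on $r$. The case $r=2$ is Proposition~\ref{E2}, since $S_2=S$. Assume the description of $\EE_r$. The image of $\fa_w$ in $S_r$ is $(\fa/\fm\fa)_w$, and the $f_j$ of weight $w$ form a basis of it. By Lemma~\ref{leadingterms}(1), the map
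\[
d_r\colon N^w\longrightarrow(\fa/\fm\fa)_w
\]
is onto. It vanishes on $N^{w+1}$, and we claim that this is its whole kernel.

If $d_re(c)=0$, then Lemma~\ref{leadingterms}(2) applies to $c$. The class $e(c)\in N$ depends only on the image of $[c]$ in $\BB^\infty_2$, so bar boundaries contribute nothing. The class of a commutator relation is a product $[x_i][x_j]$ in $\Tor^A(k,k)$. Since $w\geq3$, one of the two factors has weight two. That factor lies in $U$, so the product is zero in $\BB^\infty$. Thus $e(c)\in N^{w+1}$, as claimed.

Choose a complement of $N^{w+1}$ in $N^w$ with a basis $e_j$ such that $d_re_j=f_j$. Then $(\EE_r,d_r)$ is the tensor product of $\Lambda(N^{w+1})$ with the Koszul complex over $S_r$ on the $f_j$ of weight $w$. By Lemma~\ref{ci}, $S_r$ is free over the polynomial algebra on these elements. The homology is therefore $S_{r+1}\otimes\Lambda(N^{w+1})$.
\end{proof}

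\begin{proof}[Proof of Theorem~\ref{computation}]
Put $N^\infty=\bigcap_wN^w$. The algebra $S_r$ agrees with $\gr_WA$ in weights at most $r$. So for $r>s$, the group $\EE_r^s$ is the filtration $s$ part of $\gr_WA\otimes\Lambda(N^{r+1})$. Intersecting over $r$ gives
\[
\EE_\infty=\gr_WA\otimes\Lambda(N^\infty).
\]
The inclusion of the first factor is the composite $\gr_WA\to\gr_FA\to\EE_\infty$. Hence $\gr_WA\to\gr_FA$ is injective. If $W^s=F^s$, this forces $W^{s+1}=F^{s+1}$. By induction $W=F$, which proves (1) and (2).

For (3), note that $W^s\subset I^{\lceil s/2\rceil}$. For $w\geq5$, a relation in $\cZ^w$ therefore lies in $\sum_{0<i<m}I^i\otimes I^{m-i}$ with $m=\lceil w/2\rceil\geq3$, and its class lies in $Y_2$. Under the isomorphism $N\cong Y_2$, every element of $N^\infty$ thus has representatives as in Lemma~\ref{infiniteorder}. So $N^\infty=0$ if $\bigcap I^s=0$ or if $A$ is finitely generated. In the second case $N$ is finite-dimensional, so $N^{r+1}=0$ for large $r$. There are then no further differentials, and $\EE_r=\gr A$.
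\end{proof}

\subsection{Examples}

\begin{example}
By \cite{RW80}, $K(n)_*K(\Z/p^j,m-1)$ is finite-dimensional, and its augmentation ideal is nilpotent exactly when $m\neq n+1$. Corollary~\ref{ind} thus contains \cite[Theorem~1.3]{Bau08}. In this case $\sigma=0$ for parity reasons. All generators have weight two, and a relation $x^{p^i}=0$ gives a differential of length $2p^i-1$, as in Bauer's computation.

For $B=K(\Z,3)$ we have $I=I^2$, and $K(n)^*B$ is a power series ring on $n-1$ even generators \cite{RW80}. So $\gr A=K(n)_*$ and $N^\infty$ has dimension $n-1$. This shows that the exterior factor in Theorem~\ref{computation} does occur.
\end{example}

\begin{example}
If the Pontryagin ring has a nonnegative weight grading with weight zero part $K(n)_*$, then $\bigcap I^s=0$ and the EMSS converges. For $B=\Omega^{m-1}\Sigma^mX$ with $m\geq2$ and $X$ connected, the Snaith splitting gives such a grading, and we recover convergence in Tamaki's case.

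Let $Y$ be an $(n+2)$-connected spectrum whose telescopic homology $T(i)_*Y$ vanishes for $1\leq i<n$. Kuhn \cite{Kuh06} shows that $K(n)_*(\Omega^{\infty+1}Y)$ is isomorphic as an algebra to the Morava $K$-theory of the free $E_\infty$-ring on $\Sigma^{-1}Y$. This is graded by weight, so the EMSS of the path fibration over $\Omega^\infty Y$ converges. For $n=1$ this covers every $3$-connected infinite loop space.
\end{example}

\begin{example}\label{ex:E8}
Let $B$ be the compact Lie group $E_8$, let $n=1$, and let $p$ be $3$ or $5$. Since $\pi_iB=0$ for $4\leq i\leq14$, the loop map $\Omega B\to\mathbf{CP}^\infty$ is an isomorphism on homology through dimension $12$. Both spaces have even torsion-free homology, so the map is an isomorphism on the part of $K(1)_*$ of skeletal filtration at most $12$. The bottom class of $K(1)_*\mathbf{CP}^\infty$ satisfies $b_1^p=v_1b_1$ \cite{RW80}, and this relation lies in filtration $2p\leq10$. Hence $I$ contains an element $z\neq0$ with $z^p=v_1z$. This element lies in every power of $I$, so the EMSS of the path fibration does not converge. By Theorem~\ref{dwyer}(2), it computes the $I$-adic completion of $K(1)_*(\Omega B)$.
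\end{example}

\end{document}
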